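\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{On edge intersection graphs of polylines:\\ a threshold at twice the number of bends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an unaligned EPG-representation the vertices of a graph are polylines with arbitrary slopes, and adjacency means sharing a segment. We show that, for every $k\ge1$, each class lying between unaligned $k$-bend graphs and unaligned $(2k-1)$-bend graphs is \ER-hard to recognize. The bound is exact unless $\mathrm{NP}=\ER$: every unaligned $k$-bend graph can be represented with $2k$ bends, three slopes and a grid of polynomial size. With one bend less, no bounded number of slopes is enough, and the grid may have to be doubly exponential.

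We also determine all inclusions between the classes of $k$-bend graphs with prescribed slopes, which solves a problem of Pergel and Rz\k{a}\.{z}ewski. Finally, we show that these classes are NP-hard to recognize for three or more slopes, and that an unaligned $k$-bend graph may need linearly many slopes.
\end{abstract}

\section{Introduction}

An \emph{EPG-representation}, as defined by Golumbic \emph{et al.}~\cite{GLS}, draws each vertex of a graph as a path in the square grid, with adjacency meaning a common grid edge. The graphs that can be drawn with at most $k$ bends per path are the \emph{$k$-bend graphs}. The complexity of their recognition is now understood. For $k=0$ they are the interval graphs. NP-completeness was proved by Heldt \emph{et al.}~\cite{HKU} for $k=1$, by Pergel and Rz\k{a}\.{z}ewski~\cite{PR} for $k=2$, and recently by Sun \emph{et al.}~\cite{SXY} for all $k\ge3$.

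Much less is known once the two directions of the grid are given up. Pergel and Rz\k{a}\.{z}ewski~\cite{PR} introduced \emph{unaligned} representations, made of arbitrary polylines, and representations whose slopes come from a prescribed set $D$. The case of three slopes, i.e., the triangular grid, was later studied by de Luca \emph{et al.}~\cite{Tri}. It is shown in~\cite{PR} that unaligned 2-bend graphs are NP-hard to recognize and may need $\Omega(\sqrt n)$ slopes, and that in some examples slopes can be traded for bends. That paper asks whether the number of bends depends on $D$ only through its size (Problem~5 there). It also asks about the inclusions between the new classes, the complexity of recognition with restricted slopes, and the size of the grid. As for the general trade-off, an unaligned $k$-bend graph is a $(k+1)$-interval graph, so by~\cite{HKU} it can be drawn in the square grid with $4k$ bends.

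For ordinary intersection graphs, where one common point makes an edge, arbitrary slopes lead to the class \ER\ of problems reducible to the existential theory of the reals. Recognition is \ER-complete for segments (Kratochv\'il and Matou\v{s}ek~\cite{KM}, see also~\cite{Mat}) and for polylines with $k$ bends (Hoffmann \emph{et al.}~\cite{HMWW}). Gap problems for \ER\ are a recent topic. Stade~\cite{Stade} showed that a basic problem on systems of equations is \ER-hard to approximate within some constant factor, while factor 2 can be achieved in nondeterministic polynomial time. Dorfer \emph{et al.}~\cite{DHKMV} carried the hardness over to geometric problems.

In this paper we find the exact number of bends at which arbitrary slopes stop mattering. For every $k\ge1$ we prove that it is \ER-hard to distinguish graphs having an unaligned representation with $k$ bends from graphs that need at least $2k$. In particular, recognition of unaligned $k$-bend graphs is \ER-complete. On the other hand, each unaligned $k$-bend graph has a representation with $2k$ bends and three slopes, and such representations have polynomial certificates. So, unless $\mathrm{NP}=\ER$, a class from NP can be sandwiched between unaligned $k$-bend and unaligned $m$-bend graphs if and only if $m\ge2k$. At the same value of $m$ the number of slopes drops from unbounded to three, and the size of the grid drops from doubly exponential to polynomial.

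The same tools apply to prescribed slopes. We show that all $k$-bend graphs with slopes in $D$ are $k$-bend graphs with slopes in $D'$ if and only if a linear map sends $D$ into $D'$. This gives a negative answer to Problem~5 of~\cite{PR}. The analogous question for segment graphs was studied by \v{C}ern\'y \emph{et al.}~\cite{CKNP}. We also prove NP-hardness for every $k\ge1$ and every set of at least three slopes, and we improve the bound $\Omega(\sqrt n)$ to the optimal $\Omega(n)$.

Section~\ref{sec:prel} contains the definitions and the upper bound, which is short. The main theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:slopes} deals with restricted slopes, and Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prel}

Throughout the paper $k\ge1$ is fixed, and $[N]=\{1,\dots,N\}$. A \emph{polyline} with $k$ bends is a sequence of $k+1$ segments of positive length, each starting where the previous one ends and not parallel to it. Two segments or polylines \emph{overlap} if they share a segment of positive length. A \emph{representation} of a graph assigns a polyline $P_v$ to each vertex $v$, so that two vertices are adjacent exactly when their polylines overlap.

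A polyline may cross itself, which the definition of unaligned representations in~\cite{PR} does not exclude. We use this freedom only in Proposition~\ref{prop:flat}. All other representations that we construct consist of simple curves, so our hardness results and lower bounds hold under either convention.

Let $\cU_k$ be the class of graphs representable with at most $k$ bends per polyline. For a finite set $D$ of at least two slopes, let $\cB_k(D)$ be the class of graphs having such a representation with all slopes in $D$. As in~\cite{PR}, $b_\infty(G)$ is the least $k$ with $G\in\cU_k$, and $b_d(G)$ is the least $k$ such that $G\in\cB_k(D)$ for some set $D$ of $d$ slopes. Any three slopes can be sent to any other three by an invertible linear map, so all sets of size 3 define the same classes.

A \emph{wiring diagram} is a family of $n\ge3$ $x$-monotone curves, any two of which cross exactly once, with no three through a point. It is described by the vertical order of the curves on the far left and the order of crossings along each curve. It is \emph{stretchable} if some $n$ lines have the same description. We use the following known results.

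\begin{enumerate}[(F1)]
\item Deciding if a wiring diagram is stretchable is \ER-complete (Mn\"ev~\cite{Mnev}, Shor~\cite{Shor}; see~\cite{Mat}).
\item There are stretchable diagrams with $n$ curves such that, in every combinatorially equivalent arrangement of lines with integer coefficients, some coefficient has $2^{\Omega(n)}$ digits (Goodman \emph{et al.}~\cite{GPS}; see~\cite{Mat}).
\item Consider finitely many events determined by independent random variables. Suppose each has probability at most $p$ and shares a variable with at most $q$ events, itself included. If $epq\le1$, then with positive probability none of them occurs (the Lov\'asz Local Lemma, see~\cite{AS}).
\item A bipartite graph with $R$ vertices on each side and no $K_{u,u}$ has at most $(u+2)R^{2-1/u}$ edges (K\H{o}v\'ari \emph{et al.}~\cite{KST}).
\item For every finite $Z\subseteq\mathbb Z^2$ and every $c$ there is $M$ such that each $c$-coloring of $[M]^2$ has a monochromatic set $x+mZ$, with $m$ a positive integer (Gallai's theorem, see~\cite{GRS}).
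\end{enumerate}

We begin with the upper bound.

\begin{proposition}\label{prop:flat}
Every $n$-vertex graph in $\cU_k$ has a representation with at most $2k$ bends, slopes $0,1,-1$, and integer coordinates of size $O(n^3)$.
\end{proposition}

\begin{proof}
Take a $k$-bend representation and rotate it so that no segment is vertical. Number the supporting lines of its segments by $1,\dots,m$, and let $x_1<x_2<\cdots$ be the abscissae of their endpoints. Put $W=2m+1$. Replace a segment lying on line $h$ between abscissae $x_a$ and $x_b$ by the horizontal segment $[aW,bW]\times\{h\}$. Two segments overlap exactly when their images do, and then the images share an interval of length at least $W$.

It remains to restore the bends. Let there be $q$ of them in total, and give each its own number $c\in\{\frac1{2q+1},\dots,\frac q{2q+1}\}$. Consider a bend at abscissa $x_a$ between lines $h\ne h'$. The two images end at $(aW,h)$ and $(aW,h')$. Shorten the first one at this end by $c$. Shorten the second one by $|h-h'|+c$ if both lie on the same side of the line $x=aW$, and by $|h-h'|-c$ otherwise. The new ends can be joined by a segment of slope $\pm1$.

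Each end was shortened by less than $m$, so all overlaps survive. A joining segment lies on a line $x\pm y=t$ with $t\equiv\pm c\pmod 1$. As $0<c<1/2$, different joining segments lie on different lines, and no overlap is created. Finally, we scale by $2q+1$.
\end{proof}

\begin{proposition}\label{prop:np}
If the slopes in $D$ are rational, or $|D|\le3$, then recognition of $\cB_k(D)$ is in NP.
\end{proposition}

\begin{proof}
We may assume that the slopes are rational. For each of them fix a non-zero rational linear function that is constant on the lines of this slope. The certificate gives the number of segments of each polyline and, for each function, the weak order in which it puts all endpoints of segments. These data determine the slopes of the segments and which of them overlap. Whether they come from actual points is a system of linear equations and strict inequalities, which is decidable in polynomial time.
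\end{proof}

\section{Unaligned $k$-bend graphs}\label{sec:main}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:main}
Let $k\ge1$. Every class $\mathcal C$ with $\cU_k\subseteq\mathcal C\subseteq\cU_{2k-1}$ is \ER-hard to recognize. In particular, recognition of $\cU_k$ is \ER-complete. On the other hand, some class $\mathcal C$ with $\cU_k\subseteq\mathcal C\subseteq\cU_{2k}$ can be recognized in NP.
\end{theorem}

For the last statement take $\cB_{2k}(D)$ with $|D|=3$ and use Propositions~\ref{prop:flat} and~\ref{prop:np}. Recognition of $\cU_k$ is in \ER, since overlapping is expressed by polynomial equations and inequalities in the coordinates. The hardness follows from (F1) and the next lemma.

\begin{lemma}\label{lem:red}
Given a wiring diagram $\cA$, one can construct in polynomial time a graph $G_\cA$ with the following properties.
\begin{enumerate}[(a)]
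\item If $\cA$ is stretchable, then $G_\cA\in\cU_k$.
\item Every representation of $G_\cA$ with at most $2k-1$ bends contains segments whose supporting lines, after an isometry of the plane, have the description of $\cA$.
\end{enumerate}
\end{lemma}

Let us explain the idea. Each vertex of $G_\cA$ is meant to follow at most $k+1$ specified lines. With spare bends, a polyline can depart from this plan in two ways. It can use two segments, at unrelated places, to meet the neighbors belonging to one line. It can also skip an intersection point of two lines by inserting an extra segment. A single departure is cheap, so we have to make sure that, if $\cA$ is not stretchable, some polyline departs at every step. Recursion along a binary tree does this for the first kind, and (F4) does it for the second. First, however, we need to know that one segment cannot serve two lines.

\subsection{Schemes and routes}

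A \emph{scheme} is a finite set of \emph{wires}, each carrying finitely many linearly ordered \emph{nodes}. We think of a wire as a copy of the real line. A node lies either on one wire, and is called a \emph{mark}, or on two wires, and is called a \emph{crossing}. Two wires have at most one crossing. A crossing of $\lambda$ and $\mu$ has a \emph{sign} $\sigma(\lambda,\mu)=-\sigma(\mu,\lambda)\in\{1,-1\}$.

A \emph{realization} assigns distinct oriented lines to the wires and points to the nodes. The nodes of each wire must be distinct points of its line, in the prescribed order. For each crossing, the determinant of the directions of $\lambda$ and $\mu$ must have the sign $\sigma(\lambda,\mu)$. The lines of wires with no crossing may meet anywhere or be parallel.

A \emph{route} is a sequence $x_0,\lambda_1,x_1,\dots,\lambda_r,x_r$ with $r\le k+1$. Here the $\lambda_i$ are distinct wires, $x_{i-1}$ and $x_i$ are distinct nodes of $\lambda_i$, and $x_0,x_r$ are marks. The \emph{piece} of the route on $\lambda_i$ is the open interval between $x_{i-1}$ and $x_i$. For a set $\cR$ of routes, $\Gamma(\cR)$ is the graph on $\cR$ in which two routes are adjacent if their pieces on some common wire intersect. A realization of the scheme gives a $k$-bend representation of $\Gamma(\cR)$.

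The \emph{blow-up} $\cS[N]$ of a scheme $\cS$ has wires $(\lambda,a)$ for $a\in[N]$. Each mark of $\lambda$ is repeated on all its copies. A crossing of $\lambda$ and $\mu$ is replaced by $N^2$ crossings of the same sign. On $(\lambda,a)$ its place is taken by the crossings with $(\mu,1),\dots,(\mu,N)$, in this order if $\sigma(\lambda,\mu)=1$ and in the reverse order otherwise. A realization of $\cS$ gives a realization of $\cS[N]$ with the same slopes: for a tiny $\delta>0$, draw $(\lambda,a)$ at distance $a\delta$ to the right of $\lambda$.

A route is \emph{lifted} to $\cS[N]$ by choosing a copy of each of its wires. Let $\cR[N]$ be the set of all lifts of routes from $\cR$. Every function $f$ from the wires to $[N]$ selects one lift of each route, and these lifts induce a copy of $\Gamma(\cR)$ in $\Gamma(\cR[N])$.

Two adjacent routes are \emph{$\lambda$-neighbors} if $\lambda$ is their only common wire. In a representation of $\Gamma(\cR)$, a segment of $P_v$ is a \emph{$\lambda$-segment} if it overlaps $P_w$ for some $\lambda$-neighbor $w$ of $v$. Thus two $\lambda$-neighbors can overlap only along their $\lambda$-segments. A representation is \emph{clean} if no segment is a $\lambda$-segment for two different wires $\lambda$.

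The next lemma plays the role that the replication of the instance plays in~\cite{PR}.

\begin{lemma}\label{lem:clean}
Suppose that each wire is used by at most $t$ routes of $\cR$, and let $N=200(k+1)^4t^3$. Every representation of $\Gamma(\cR[N])$ with at most $2k$ segments per polyline contains a clean representation of $\Gamma(\cR)$.
\end{lemma}

\begin{proof}
Choose the values of $f$ independently and uniformly. Fix a route $v$, a $\lambda$-neighbor $w$ and a $\mu$-neighbor $w'$ of $v$, where $\lambda\ne\mu$. We bound the probability that one segment of the selected lift of $v$ overlaps the selected lifts of both $w$ and $w'$.

Condition on all values of $f$ except $a=f(\lambda)$ and $b=f(\mu)$. Since $w$ does not use $\mu$ and $w'$ does not use $\lambda$, we may denote the selected lifts by $v_{ab}$, $w_a$ and $w'_b$. Among the $2N$ routes $w_1,\dots,w_N,w'_1,\dots,w'_N$, only $w_a$ and $w'_b$ have a common wire with $v_{ab}$.

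The polylines of these $2N$ routes have at most $4kN$ segments. Cut each supporting line at the endpoints of those segments that lie on it. Label each resulting interval with the set of these routes whose polylines contain it, and discard the intervals with empty labels. At most $8kN$ intervals remain.

Suppose a segment of $v_{ab}$ overlaps both $w_a$ and $w'_b$. The intervals that it overlaps are consecutive on their line, and the union of their labels is exactly $\{w_a,w'_b\}$. So one of them has the label $\{w_a,w'_b\}$, or two consecutive ones have the labels $\{w_a\}$ and $\{w'_b\}$. Charge the pair $(a,b)$ to this interval, or to the first of the two. Each interval is charged at most once, so the probability is at most $8k/N$.

Each route has at most $(k+1)t$ neighbors, so a wire is involved in at most $3(k+1)^2t^3$ triples $(v,w,w')$. A triple involves at most $3(k+1)$ wires. Hence (F3) applies with $p=8k/N$ and $q=9(k+1)^3t^3$.
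\end{proof}

\subsection{The gadget}

An \emph{arrangement} is a scheme without marks in which every wire has at least two crossings. A wiring diagram, oriented from left to right, is an example. A \emph{weak realization} of an arrangement assigns oriented lines to the wires, so that crossing wires get non-parallel lines and the corresponding intersection points on each line are distinct and in the prescribed order. Signs are ignored here, but they can often be recovered.

\begin{lemma}\label{lem:signs}
Suppose that three pairwise crossing wires, taken alone, have a realization. Then in each weak realization their three signs are all as prescribed or all reversed.
\end{lemma}

\begin{proof}
Call the wires $1,2,3$ and go around their triangle in this order. Let $s_i=1$ if we follow the orientation of line $i$, and $s_i=-1$ otherwise. These numbers depend only on the orders of crossings. All three turns are made to the same side, so
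\[s_1s_2\,\sigma(1,2)=s_2s_3\,\sigma(2,3)=s_3s_1\,\sigma(3,1).\]
This holds both for the prescribed signs and for the signs in the weak realization.
\end{proof}

Let $\cA$ be an arrangement with at most $\Delta$ crossings on each wire. Put
\[u=2(k+1)^3,\qquad R=\bigl(6(u+2)\Delta^3\bigr)^u .\]
The \emph{gadget} of $\cA$ is the scheme $\cA[R]$ with some marks and routes added. For each crossing of wires $\lambda$ and $\mu$ we put a mark on $\lambda$, immediately before the crossing if $\sigma(\lambda,\mu)=1$ and immediately after it otherwise. We do the same with the roles of $\lambda$ and $\mu$ exchanged.

The $R^2$ crossings that come from one crossing of $\cA$, together with their marks, form a \emph{block}. We call the copies of one of the two original wires the \emph{rows} of the block, and the copies of the other its \emph{columns}. A \emph{staircase} of the block is a route on $k+1$ wires
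\[\text{row }a_1,\ \text{column }b_1,\ \text{row }a_2,\ \text{column }b_2,\ \dots\]
with $a_1<a_2<\cdots$ and $b_1<b_2<\cdots$. It starts at the mark of its first crossing on its first wire, and ends at the mark of its last crossing on its last wire (see Fig.~\ref{fig}, left). The gadget contains all staircases of all blocks.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.45]
\foreach \i in {1,...,5} {\draw[gray] (0,\i)--(6,\i); \draw[gray] (\i,0)--(\i,6);}
\draw[line width=1.8pt] (0.6,5)--(1,5)--(1,3)--(4,3)--(4,3.4);
\end{tikzpicture}
\hskip 1.5cm
\begin{tikzpicture}[scale=0.7]
\draw[gray] (-4.5,0)--(4.5,0);
\foreach \x in {-4.5,4.5} {
  \draw[gray] (\x,-1.5)--(\x,1.5);
  \foreach \y in {-1.5,1.5} {\draw[gray] (\x-0.5,\y)--(\x+0.5,\y); \fill (\x,\y) circle (0.1);}
  \fill (\x,0) circle (0.1);}
\fill (0,0) circle (0.1);
\draw[line width=1.8pt] (0,0)--(4.5,0)--(4.5,1.5)--(4,1.5);
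\end{tikzpicture}
\caption{\textbf{Left:} A block and a staircase for $k=3$. \textbf{Right:} The skeleton from Section~\ref{ss:red} and a long route for $k=2$. The blocks lie near the dots.}
\label{fig}
\end{figure}

We say that two lines or half-lines \emph{cross} if they are not parallel and have a common point.

\begin{lemma}\label{lem:stair}
Consider a clean representation, with at most $2k$ segments per polyline, of a set of routes containing all staircases of a block. Suppose that each row and column $\lambda$ is assigned a line or an open half-line $X_\lambda$, so that every staircase of the block using $\lambda$ has a $\lambda$-segment contained in $X_\lambda$. Then, for a uniformly random row $\rho$ and column $\kappa$, the sets $X_\rho$ and $X_\kappa$ cross with probability at least $1-1/(6\Delta^3)$.
\end{lemma}

\begin{proof}
Suppose not. By (F4) there are $u$ rows and $u$ columns such that $X_\rho$ and $X_\kappa$ never cross for $\rho$ and $\kappa$ among them. Let $h=2(k+1)^2$. Split these rows into $h$ groups of $k+1$ consecutive ones, and do the same with the columns. For each of the $h^2$ pairs of a row group and a column group, choose one staircase on their wires. Two chosen staircases with a common row use different groups of columns, so their pieces on this row are disjoint. The same holds for columns. Thus the chosen staircases are pairwise non-adjacent.

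In each chosen staircase select, for each of its wires $\lambda$, a $\lambda$-segment contained in $X_\lambda$. These $k+1$ segments are distinct, as the representation is clean. The segments selected for a row $\rho$ and a column $\kappa$ are not consecutive in the polyline, since $X_\rho$ and $X_\kappa$ do not cross.

Suppose that the segments selected for two rows $\rho,\rho'$ are consecutive. Then the lines containing $X_\rho$ and $X_{\rho'}$ meet in a single point, and the segment selected for $\rho$ ends there. Among three segments on one line with a common endpoint, two overlap. So for fixed $\rho,\rho'$ this happens in at most two chosen staircases, and likewise for two columns. In total it happens in at most $2h\cdot2\binom{k+1}2<h^2$ of them.

Hence in some staircase no two selected segments are consecutive. Its polyline has at least $2k+1$ segments, a contradiction.
\end{proof}

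Next we describe the routes that provide the half-lines. A \emph{gap} of a wire of the gadget is the open interval between two consecutive blocks. In each gap $g$ we put a mark $m_g$, and this completes the gadget. With each gap we associate two \emph{slots}, a left one and a right one.

Suppose that the gadget is a part of a larger scheme, and let $g$ be a gap of $\lambda$. A \emph{marker} of the left slot of $g$ is a route that uses $\lambda$ and no other wire of the gadget, and whose piece on $\lambda$ contains all blocks before $g$, contains $m_g$, and ends in $g$. Markers of the right slot are defined symmetrically, with the blocks after $g$. A clean representation \emph{pins} the gadget if we can choose a marker for every slot so that, for every wire $\lambda$ of the gadget,
\begin{enumerate}[(P1)]
\item each marker chosen on $\lambda$ has exactly one $\lambda$-segment, and
\item a left and a right marker chosen on $\lambda$ have no common wire but $\lambda$.
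\end{enumerate}

\begin{lemma}\label{lem:pin}
If a clean representation with at most $2k$ segments per polyline pins the gadget of $\cA$, then the supporting lines of some of its segments form a weak realization of $\cA$.
\end{lemma}

\begin{proof}
Fix a wire $\lambda$ of the gadget. For its gap $g$, let $A_g$ and $B_g$ be the $\lambda$-segments of the chosen left and right marker. If $g'$ equals or precedes $g$, then the left marker of $g$ and the right marker of $g'$ are $\lambda$-neighbors by (P2). So $A_g$ overlaps $B_{g'}$ by (P1). It follows that all these segments lie on one line $L_\lambda$.

A staircase that uses $\lambda$ in a block before $g$ is a $\lambda$-neighbor of the left marker of $g$ and is not adjacent to the right one. So it has a $\lambda$-segment that overlaps $A_g$ but not $B_g$. The symmetric statement holds for the blocks after $g$. Staircases of both kinds exist, so neither of $A_g,B_g$ contains the other.

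Choose an interior point $z_g$ of the segment $A_g\cap B_g$. It splits $L_\lambda$ into two open half-lines, $X_g^-\supseteq A_g\setminus B_g$ and $X_g^+\supseteq B_g\setminus A_g$. A segment that overlaps $A_g$ but not $B_g$ meets $X_g^-$ and avoids $z_g$, so it lies in $X_g^-$. Therefore $X_g^-$ can serve as $X_\lambda$ in Lemma~\ref{lem:stair} for each block before $g$. Similarly, $X_g^+$ can serve for each block after $g$. Call this the half-line of $g$ \emph{facing} the block.

Now choose one copy $(i,f(i))$ of each wire $i$ of $\cA$, independently and uniformly. A crossing of $i$ and $j$ \emph{fails} if, for some gap of $(i,f(i))$ and some gap of $(j,f(j))$, the half-lines facing its block do not cross. There are at most $\Delta^2$ choices for the positions of the two gaps. So by Lemma~\ref{lem:stair} a crossing fails with probability at most $1/(6\Delta)$. By (F3) with $q=2\Delta$, for some $f$ no crossing fails.

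Put $L_i=L_{(i,f(i))}$. Crossing wires get non-parallel lines. For every gap $g$ of $(i,f(i))$, the point $z_g$ strictly separates the intersection points that should come before $g$ from those that should come after it. Hence the intersection points on $L_i$ are distinct and come in the prescribed order, for one of the two orientations of $L_i$.
\end{proof}

\subsection{The reduction}\label{ss:red}

\begin{proof}[Proof of Lemma~\ref{lem:red}]
Take the complete binary tree with $k+1$ levels. To each of its vertices $x$ assign an oriented segment $S_x$. The root gets any segment. The segments of the first and the second child of $x$ are perpendicular to $S_x$, three times shorter, and centered at the initial and the terminal point of $S_x$, respectively. We call this drawing the \emph{skeleton} (see Fig.~\ref{fig}, right).

We place copies of the gadget of $\cA$ at the vertices of the tree, starting from the leaves. Each leaf gets one copy. An inner vertex $x$ gets a copy $C(\alpha,\beta)$ for every slot $\alpha$ of a gadget at its first child and every slot $\beta$ of a gadget at its second child.

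Every wire of $C(\alpha,\beta)$ receives two new crossings. The one with the wire of $\alpha$ becomes its first node, and the one with the wire of $\beta$ becomes its last node. Let $\lambda$ be the wire of $\alpha$, let $g$ be its gap, and let $y$ be the first child of $x$. On $\lambda$ the new crossings are put in $g$, after $m_g$ if $\alpha$ is a left slot and before $m_g$ if it is a right slot. The crossings with one gadget are consecutive, and different gadgets come in any order.

For each wire $\mu$ of $C(\alpha,\beta)$, the sign $\sigma(\lambda,\mu)$ is the sign of the determinant of the directions of $S_y$ and $S_x$. To order these wires along $\lambda$, list the curves of $\cA$ from top to bottom on the far left, and replace each with its copies $1,\dots,R$. Use this order if the sign is $1$, and its reverse otherwise. On the wire of $\beta$ we do the same, with the order on the far right.

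At the leaves, each wire receives two new marks as its first and last node. At the root, each slot receives a new mark in its gap $g$, after $m_g$ for a left slot and before $m_g$ for a right slot. Call the resulting scheme $\cS$.

For each slot $\gamma_0$ at the root, define slots $\gamma_1,\dots,\gamma_k$ as follows. If $\gamma_i$ is a left slot of $C(\alpha,\beta)$, then $\gamma_{i+1}=\alpha$. If it is a right slot, then $\gamma_{i+1}=\beta$. The \emph{long route} through $\gamma_0,\dots,\gamma_k$ starts at the mark of $\gamma_0$ and follows the wires of these slots. It ends at the first node of the last wire if $\gamma_k$ is a left slot, and at its last node otherwise. It is a marker of each $\gamma_i$.

Let $\cR$ consist of all staircases and all long routes, and put $G_\cA=\Gamma(\cR[N])$, with $N$ given by Lemma~\ref{lem:clean} for $t=|\cR|$. If the gadget has $s$ slots, then there are $s^{2^{k+1}-1}$ slots at the root. As $k$ is fixed, the construction takes polynomial time.

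\begin{clm}\label{clm:real}
If $\cA$ is stretchable, then $\cS$ has a realization.
\end{clm}

Start from lines with the description of $\cA$, and obtain from them a realization of the gadget in which no line is the $x$-axis. We draw the gadgets from the leaves up. Each gadget at $x$ will have its lines arbitrarily close to the line of $S_x$, and its blocks and gaps arbitrarily close to the midpoint of $S_x$.

For each gadget $C(\alpha,\beta)$ reserve a short interval on the line of $\alpha$ and one on the line of $\beta$. Choose these intervals pairwise disjoint and at the places prescribed above. Let $a$ and $b$ be the midpoints of the two intervals. They are close to the ends of $S_x$. For a leaf, let $a$ and $b$ be the ends of $S_x$.

Apply to the realization of the gadget the linear map $\operatorname{diag}(\delta,\delta^2)$. Then rotate and translate it, so that the origin goes to the midpoint of $ab$ and the $x$-axis points from $a$ to $b$. As $\delta\to0$, all lines tend to the line $ab$. All nodes of the gadget, which include all intersection points of its lines, tend to the midpoint of $ab$. So for small $\delta$ the lines pass through both reserved intervals, with the required signs and orders. Excluding finitely many values of $\delta$ makes them different from all lines drawn before. The end marks at a leaf are put near $a$ and $b$. This proves the claim.

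Thus $\cS[N]$ has a realization too, and (a) follows. The polylines obtained are simple, because a long route is a small perturbation of a simple path in the skeleton.

\begin{clm}\label{clm:long}
Every slot lies on a long route. If two long routes pass through a left and a right slot of the same wire, then they have no other common wire.
\end{clm}

A slot $\gamma$ below the root follows every left slot of a gadget $C(\gamma,\cdot)$, or every right slot of a gadget $C(\cdot,\gamma)$, according to whether it is at a first or a second child. This gives the first statement by induction. For the second one, let the wire belong to a gadget at $x$. Below $x$ the two routes enter different subtrees. Above $x$ they use different gadgets at each vertex. Indeed, a gadget determines the slots at both children, so routes through different slots at a vertex use different gadgets, and hence different slots, at its parent.

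\begin{clm}\label{clm:pin}
Every clean representation of $\Gamma(\cR)$ with at most $2k$ segments per polyline pins some gadget.
\end{clm}

Call a slot on a wire $\lambda$ \emph{good} if some long route through it has exactly one $\lambda$-segment. Each such route has at least one, since some staircase is its $\lambda$-neighbor. So if the slot is \emph{bad}, i.e., not good, then each long route through it has at least two. By Claim~\ref{clm:long}, a gadget with only good slots is pinned.

Suppose that every gadget has a bad slot. Choose a bad slot at each leaf. Once bad slots $\alpha$ and $\beta$ are chosen at the children of $x$, choose a bad slot of $C(\alpha,\beta)$. The long route that starts at the slot chosen at the root passes only through chosen slots. The representation is clean, so its polyline has at least $2(k+1)$ segments. This contradiction proves the claim.

Now take a representation of $G_\cA$ with at most $2k-1$ bends. By Lemma~\ref{lem:clean}, Claim~\ref{clm:pin} and Lemma~\ref{lem:pin}, some of its supporting lines form a weak realization of $\cA$. Any three curves of a wiring diagram are stretchable. So by Lemma~\ref{lem:signs} all signs are correct or all are reversed, and after a reflection all are correct. Number the curves from top to bottom on the far left. Then $\sigma(i,j)=1$ for all $i<j$. Thus the directions of the lines lie in an open half-plane, in this angular order. After a rotation all lines point to the right and have the description of $\cA$. This proves (b).
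\end{proof}

\section{Restricted slopes}\label{sec:slopes}

We first record what Lemma~\ref{lem:red} says about the number of slopes and the size of the grid. Both parts should be compared with Proposition~\ref{prop:flat}.

\begin{theorem}\label{thm:trade}
Let $k\ge1$.
\begin{enumerate}[(i)]
\item For every $d\ge3$, the maximum of $b_d(G)$ over all graphs with $b_\infty(G)\le k$ is exactly $2k$.
\item There are $c>0$ and infinitely many graphs $G\in\cU_k$ such that each representation of $G$ with at most $2k-1$ bends and integer coordinates has a coordinate of absolute value at least $2^{2^{n^c}}$, where $n=|V(G)|$.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bound in (i) is Proposition~\ref{prop:flat}. For the lower bound let $\cA$ consist of $d+1$ lines in general position. Then $G_\cA\in\cU_k$, and each of its representations with at most $2k-1$ bends has $d+1$ pairwise non-parallel segments. For (ii) take the diagrams from (F2). The size of $G_\cA$ is polynomial, and a line through two integer points with coordinates at most $M$ in absolute value has an equation with integer coefficients of size $O(M^2)$.
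\end{proof}

\subsection{Inclusions between the classes}

\begin{theorem}\label{thm:incl}
Let $k\ge1$ and let $D,D'$ be finite sets of at least two slopes. Then $\cB_k(D)\subseteq\cB_k(D')$ if and only if some invertible linear map sends $D$ into $D'$.
\end{theorem}

The tree from Section~\ref{ss:red} creates new slopes, so we cannot use it here. As there are no spare bends now, it is enough to use up all but one segment of each marker. A similar device for multiple intervals goes back to West and Shmoys~\cite{WS}.

Suppose that a gadget is realized with slopes in $D$. Take a segment on the line of a wire $\lambda$, with generic endpoints. To \emph{saturate} it, prolong it at one end by a tiny zigzag of $k$ segments, alternating between another slope from $D$ and the slope of $\lambda$. Put these segments on $k$ new lines, which become new wires. The bends become crossings, the two ends become marks, and the whole polyline becomes a route. On each new wire add one more route, with a single piece between two new marks inside the segment of the zigzag. In a clean $k$-bend representation the saturated route has a $\mu$-segment for each of the $k$ new wires $\mu$. Hence it has at most one $\lambda$-segment.

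\begin{lemma}\label{lem:exact}
Let $\cA$ be an arrangement with $n$ wires and at most $\Delta$ crossings on each, realized with slopes in $D$. There is a graph $G\in\cB_k(D)$ such that, in each $k$-bend representation of $G$, some supporting lines form a weak realization of $\cA$. For fixed $k$ and $\Delta$, it has $O(n)$ vertices.
\end{lemma}

\begin{proof}
Realize the gadget of $\cA$ and create a marker for each slot by saturating a suitable segment. Let $\cR$ be the set of all routes. Put $G=\Gamma(\cR[N])$, where $N$ is given by Lemma~\ref{lem:clean} and $t$ is the largest number of routes on a wire. Then $G\in\cB_k(D)$. A $k$-bend representation of $G$ has at most $k+1\le2k$ segments per polyline, so it contains a clean representation of $\Gamma(\cR)$. This one pins the gadget, and Lemma~\ref{lem:pin} applies. The numbers $R$, $t$ and $N$ are bounded in terms of $k$ and $\Delta$.
\end{proof}

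\begin{proof}[Proof of Theorem~\ref{thm:incl}]
If the linear map exists, we apply it to a representation. Suppose it does not. By Lemma~\ref{lem:exact} it suffices to find an arrangement that has a realization with slopes in $D$ and no weak realization with slopes in $D'$. Below, a set of lines with no three concurrent is regarded as a scheme whose crossings are all the intersection points.

\medskip
\noindent\textbf{Step 1.} We construct a set $\cL$ of lines with slopes in $D$ that has no weak realization with slopes in $D'$ \emph{in which parallel lines stay parallel}. It will contain a line of each slope, so such a weak realization defines an injection $\iota\colon D\to D'$. If $|D|\le3$, then $\iota$ comes from a linear map, and nothing more is needed.

Let $a,b,c,e$ be distinct slopes, and take a strip bounded by lines $H,H'$ of slope $a$. Consider a triangle with its base on $H$, its apex on $H'$, and sides of slopes $b,c$. Let $w(b,c)$ be the length of its base. The ratio
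\[r(a,b,c,e)=w(b,e)/w(b,c)\]
depends only on the slopes and is invariant under linear maps. It is the absolute value of their cross-ratio.

For each ordered quadruple from $D$, with ratio $r$, choose a fraction $p/q>r$ such that no ratio of a quadruple from $D'$ lies in $(r,p/q]$. Draw $q$ \emph{tall} triangles, with sides of slopes $b,e$, pairwise disjoint bases on $H$, and apices slightly beyond $H'$. Draw $p$ \emph{short} triangles, with sides of slopes $b,c$, bases on $H$, and apices strictly inside the strip. Since $q\,w(b,e)<p\,w(b,c)$, we can do this so that the interiors of the short bases cover the tall bases. Add $H$, $H'$ and the lines of all sides to $\cL$. These properties survive small parallel shifts, so we may assume that the lines of $\cL$ are distinct and no three are concurrent.

Being tall, being short, disjointness and covering are all determined by the orders of crossings along the lines. So they hold in a weak realization that keeps parallel lines parallel. Comparing the total lengths of the bases, we get $r(\iota a,\iota b,\iota c,\iota e)<p/q$. By the choice of $p/q$, this means $r(\iota a,\iota b,\iota c,\iota e)\le r(a,b,c,e)$. Exchanging $c$ and $e$ inverts the ratios, so equality holds.

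Parametrize slopes by $\tau=dx/dy$, and fix three slopes $a,b,c\in D$. After applying linear maps to $D$ and $D'$, both $a,b,c$ and their images have the parameters $\infty,0,1$. For any other slope $e$, with parameter $\tau$, we have $r(a,b,c,e)=|\tau|$ and $r(a,c,b,e)=|\tau-1|$. These two values determine $\tau$. So $\iota$ is the identity, a contradiction.

\medskip
\noindent\textbf{Step 2.} We remove the assumption on parallel lines. After scaling $\cL$ up and shifting its lines slightly, each of them contains an integer point. Let $Z$ contain one such point for each line, and let $M\ge2$ be given by (F5) for $|D'|^{|D|}$ colors. Take all lines with slopes in $D$ through the points of $[M]^2$. Shift them slightly, so that no three are concurrent and the intersection points that were distinct keep their order on each line. Let $\cA$ be the resulting arrangement.

Suppose that $\cA$ has a weak realization with slopes in $D'$. Color each point of $[M]^2$ by the function $D\to D'$ that records the new slopes of the $|D|$ lines drawn through it. A monochromatic set $x+mZ$ gives a copy of $\cL$ in $\cA$, with the same orders of crossings, in which parallel lines stay parallel. This contradicts Step~1.
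\end{proof}

For $d\ge4$ there are continuum many sets of $d$ slopes that are pairwise inequivalent under linear maps, since each set has only finitely many cross-ratios. This solves Problem~5 of~\cite{PR}.

\begin{corollary}
Let $k\ge1$ and $d\ge4$. For every set $D$ of $d$ slopes there is a graph $G$ with $b_d(G)\le k$ and $G\notin\cB_k(D)$. The sets of $d$ slopes define continuum many pairwise incomparable classes $\cB_k(D)$. In particular, recognition is undecidable for all but countably many of these classes.
\end{corollary}

\subsection{The number of slopes}

\begin{theorem}\label{thm:nph}
For every $k\ge1$ and every set $D$ of $d\ge3$ slopes, recognition of $\cB_k(D)$ is NP-hard, and so is deciding if $b_d(G)\le k$. The former problem is NP-complete if $d=3$ or the slopes are rational.
\end{theorem}

\begin{proof}
Membership in NP is Proposition~\ref{prop:np}. For hardness we reduce from $d$-coloring of a graph $F$ with minimum degree at least 2. Take an arrangement with a wire for each vertex and a crossing for each edge of $F$, with the orders and signs given by any lines in general position. In its gadget, on each wire, saturate a segment containing all blocks of this wire. Let $\cR$ be the set of all routes and let $G=\Gamma(\cR[N])$, with $N$ from Lemma~\ref{lem:clean}.

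The graph $G$ does not depend on the lines that we took. Indeed, changing the orders and signs only permutes and reverses the blocks along the wires. Each piece of a staircase stays within one block, while each saturated piece contains all blocks of its wire. On a new wire all pieces pairwise intersect. So no adjacency changes.

Suppose that $F$ is $d$-colorable. Use the slopes from $D$ as colors, and choose distinct lines of these slopes with no three concurrent. Performing the construction on these lines shows that $G\in\cB_k(D)$.

Conversely, suppose that $G$ has a $k$-bend representation with any $d$ slopes. Pass to a clean representation of $\Gamma(\cR)$. The saturated route on a wire $\lambda$ of the gadget has exactly one $\lambda$-segment. Its supporting line can serve as $X_\lambda$ in Lemma~\ref{lem:stair}, for every block on $\lambda$. By this lemma and (F3), we can choose one copy of each wire so that adjacent vertices of $F$ get non-parallel lines. Their slopes form a proper $d$-coloring of $F$.
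\end{proof}

A $k$-bend representation of an $n$-vertex graph uses at most $(k+1)n$ slopes. We finish by showing that this is the right order of magnitude.

\begin{proposition}
For every $k\ge1$ there are $n$-vertex graphs in $\cU_k$ whose every $k$-bend representation uses $\Omega(n)$ slopes.
\end{proposition}

\begin{proof}
Take $m\ge3$ lines with slopes $(-1/2)^i$ for $i\in[m]$, oriented to the right, with no three concurrent. Keep as crossings only the intersections of lines $i,j$ with $|i-j|\le2$. Lemma~\ref{lem:exact} with $\Delta=4$ gives a graph with $O(m)$ vertices. It remains to show that each weak realization uses $m$ slopes.

The slope of line $i+2$ is strictly between the slopes of lines $i$ and $i+1$. Hence $\sigma(i,i+2)=\sigma(i+2,i+1)=\sigma(i,i+1)$. By Lemma~\ref{lem:signs}, these equalities hold in a weak realization too. They say that the direction of line $i+2$ lies in the open cone spanned by the directions of lines $i$ and $i+1$. By induction, all later directions lie in this cone. So no line $j>i$ is parallel to line $i$.
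\end{proof}

\section{Conclusions and open problems}\label{sec:concl}

Theorem~\ref{thm:trade} gives the exact cost of passing from arbitrary slopes to $d$ slopes for each $d\ge3$. We have not determined it for the square grid. There our lower bound $2k$ still holds, but the upper bound from~\cite{HKU} is $4k$.

\begin{problem}
What is the maximum of $b_2(G)$ over all graphs with $b_\infty(G)\le k$?
\end{problem}

The polylines built in Proposition~\ref{prop:flat} are simple if $k=1$ or the original ones are $x$-monotone, but in general they may cross themselves. So, if only simple curves are allowed and $k\ge2$, we have shown that the threshold is at least $2k$, but not that it equals $2k$.

\begin{problem}
Does every graph representable by simple polylines with $k$ bends have a representation by simple polylines with $2k$ bends and three slopes?
\end{problem}

Finally, let $|D'|\ge3$ and suppose that no linear map sends $D$ into $D'$. By Theorem~\ref{thm:incl} and Proposition~\ref{prop:flat}, the least $m$ with $\cB_k(D)\subseteq\cB_m(D')$ satisfies $k+1\le m\le2k$.

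\begin{problem}
How does this number depend on $D$ and $D'$?
\end{problem}

\end{document}
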